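\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Avoiding short progressions in Euclidean Ramsey theory\\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell_m$ be an $m$-term arithmetic progression with unit spacing. Currier, Moore, and Yip proved that $\E^n\not\to(\ell_3,\ell_{20})$, $\E^n\not\to(\ell_4,\ell_{14})$, and $\E^n\not\to(\ell_5,\ell_8)$ in every dimension. Their proof, like the later one of Leung and Yip, ends in a computer calculation. We give a short proof that can be checked by hand: the calculation is replaced by eight lists, each of at most eight linear functions of one variable. The same lemmas yield the three-color results of Currier, Moore, and Yip, and $\E^n\not\to(\ell_3,\alpha\ell_{970})$ for all $\alpha>0$.
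\end{abstract}

\section{Introduction}

Write $\E^n$ for $\R^n$ with its usual distance. The notation $\E^n\not\to(K_1,\dots,K_r)$ means that $\E^n$ has an $r$-coloring in which, for each $i$, the $i$th color class contains no congruent copy of $K_i$. Its negation is written $\E^n\to(K_1,\dots,K_r)$. We are concerned with the configuration $\ell_m=\{0,1,\dots,m-1\}\subset\R$ and its dilates $\alpha\ell_m$. All negative results below hold for every $n$.

On the positive side, Currier, Moore, and Yip \cite{CMYplane} proved $\E^2\to(\ell_3,\ell_3)$, and Hoff, Hu, and Liu \cite{HHL} recently obtained $\E^7\to(\ell_3,\ell_6)$ and $\E^4\to(\ell_4,\ell_4)$. The negative results come from spherical colorings, where the color of $x$ depends only on $|x|$. Erd\H{o}s et al.\ \cite{E73} introduced these and proved $\E^n\not\to(\ell_6,\ell_6)$. Conlon and Wu \cite{CW23} showed that $\E^n\not\to(\ell_3,\ell_m)$ for $m=10^{50}$, and F\"uhrer and T\'oth \cite{FT} lowered this to $m=1177$. Our purpose is to give a simple proof of the following theorem of Currier, Moore, and Yip \cite[Theorem 1.1]{CMY}.

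\begin{thm}\label{thm:main}
$\E^n\not\to(\ell_3,\ell_{20})$, $\E^n\not\to(\ell_4,\ell_{14})$, and $\E^n\not\to(\ell_5,\ell_8)$.
\end{thm}

We know of two earlier proofs. The original one uses Dirichlet's approximation theorem to reach a finite criterion \cite[Proposition 2.4]{CMY}, which for $\ell_{20}$ has more than $10^7$ cases. Leung and Yip \cite[Lemma 2.4 and Remark 2.5]{LY} simplified this by computing the largest circular gap of a quadratic sequence. For $\ell_{20}$, their method sorts twenty residues for each entry in a list of $1330$ slopes.

Our proof needs three explicit lists for $\ell_{20}$, four for $\ell_{14}$, and one for $\ell_8$, all printed in Section~\ref{sec:main}. The new step is to leave the index of the first point free. We can then reverse and re-index a progression until its slope lies in $[0,\frac12]$. On this short range, a few fixed indices suffice to find a red point, and the same indices serve for many positions of the progression.

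The colorings are of the type used in \cite{CMY}. The one for $(\ell_3,\ell_{20})$ is exactly theirs, and the one for $(\ell_5,\ell_8)$ is a variant of theirs. For $(\ell_4,\ell_{14})$ we use the modulus $16$ instead of $29$, which shortens the argument. The viewpoint of circular gaps that vary linearly with the slope appears in \cite{LY}, and the use of second differences for the red points goes back to \cite{E73}.

Our lemmas also give short proofs of the other two theorems stated in the introduction of \cite{CMY}. Neither is needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:three}
$\E^n\not\to(\ell_3,\ell_3,\ell_8)$, $\E^n\not\to(\ell_3,\ell_4,\ell_7)$, and $\E^n\not\to(\ell_3,\ell_5,\ell_5)$.
\end{thm}

\begin{thm}\label{thm:alpha}
$\E^n\not\to(\ell_3,\alpha\ell_{970})$ for every $\alpha>0$.
\end{thm}

Theorem~\ref{thm:alpha} appears in \cite{CMY} with $6889$ in place of $970$. Leung and Yip \cite{LY} reach the much better value $22$ with computer assistance, so here only the brevity of the proof is new.

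\section{A general framework}

Fix positive numbers $p,d,L$, and put $f(x)=\frac d2|x|^2$. If $u$ is a unit vector and $x_t=x+tu$ for $t\in\Z$, then
\begin{equation}\label{eq:quad}
f(x_t)=d\binom t2+bt+c,\qquad\text{where } b=d\Big(\langle x,u\rangle+\frac12\Big)\text{ and } c=f(x).
\end{equation}
Here $\binom t2=t(t-1)/2$, also for negative $t$. We call $b$ the \emph{slope} and $t$ the \emph{label} of $x_t$. The first lemma excludes the short progressions.

\begin{lem}\label{lem:red}
Let $r\in\{3,4,5\}$, let $\delta$ be the distance from $d$ to $p\Z$, and suppose that
\[
2L\le\min\{p-\delta,\ 2^{r-3}\delta\}.
\]
Then for every real $h$, the set $\{x: f(x)\in[h,h+L)\pmod p\}$ contains no copy of $\ell_r$.
\end{lem}

\begin{proof}
Suppose that $x_0,\dots,x_{r-1}$ is such a copy. Choose $\varepsilon=\pm1$ with $\varepsilon d\equiv\delta\pmod p$, and numbers $z_t\equiv\varepsilon f(x_t)\pmod p$ any two of which differ by less than $L$. By \eqref{eq:quad}, each second difference $z_{t-1}-2z_t+z_{t+1}$ is congruent to $\delta$. It exceeds $-2L\ge\delta-p$, so it is at least $\delta$. Adding second differences gives, for $r=3,4,5$ respectively,
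\[
z_0-2z_1+z_2\ge\delta,\qquad z_0-z_1-z_2+z_3\ge2\delta,\qquad z_0-2z_2+z_4\ge4\delta.
\]
Each left side is less than $2L\le 2^{r-3}\delta$, a contradiction.
\end{proof}

For the long progressions we use two observations. The first is that a walk around a circle cannot jump over an arc that is at least as long as its steps.

\begin{lem}\label{lem:walk}
If $w_0,\dots,w_m$ are real numbers with $w_m\ge w_0+p$ and $w_i-w_{i-1}\le L$ for all $i$, then some $w_i$ lies in $[0,L)\pmod p$.
\end{lem}

\begin{proof}
Take $k\in\Z$ with $w_0<kp\le w_m$. The first $w_i$ with $w_i\ge kp$ satisfies $w_i\le w_{i-1}+L<kp+L$.
\end{proof}

The second is the normalization of the slope.

\begin{lem}\label{lem:normal}
Let $p$ and $d$ be coprime integers. Every copy of $\ell_N$ can be written as $x_a,\dots,x_{a+N-1}$ with slope $b\equiv s\pmod p$ for some $s\in[0,\frac12]$. The first label $a$ can be changed by any multiple of $p$ without changing $s$.
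\end{lem}

\begin{proof}
Replacing $u$ by $-u$ turns $b$ into $d-b$, so we may assume that the fractional part $s$ of $b$ is at most $\frac12$. Replacing $x$ by $x+ku$, with $k\in\Z$, turns $b$ into $b+kd$ and lowers all labels by $k$. Since $d$ is invertible modulo $p$, we have $b+kd\equiv s\pmod p$ for all $k$ in some residue class modulo $p$.
\end{proof}

\subsection{Outline of the proofs}

We color $x$ red if $f(x)\in[0,L)\pmod p$, and blue otherwise. Lemma~\ref{lem:red} deals with the red points. For the blue points, let $p,d$ be coprime integers and let $s\in[0,\frac12]$. A \emph{chain} is a list of numbers $w_i=q_i+t_is$ $(0\le i\le m)$, where $q_i,t_i$ are integers, such that
\[
q_i\equiv d\binom{t_i}{2}\pmod p,\qquad w_m=w_0+p,\qquad\text{and every step $w_i-w_{i-1}$ is at most $L$.}
\]
The coefficients $t_i$ of $s$ are the \emph{labels} of the chain.

\begin{cor}\label{cor:chain}
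Let $x_a,\dots,x_{a+N-1}$ and $s$ be as in Lemma~\ref{lem:normal}. If some chain has all its labels in $[a,a+N-1]$, then $f(x_t)\in[0,L)\pmod p$ for one of these points $x_t$.
\end{cor}

\begin{proof}
By \eqref{eq:quad} we have $f(x_{t_i})\equiv w_i+c\pmod p$. Apply Lemma~\ref{lem:walk} to the numbers $w_i+c$.
\end{proof}

To exclude a blue $\ell_N$, it is therefore enough to give, for each $s\in[0,\frac12]$, chains that account for $p$ consecutive values of $a$.

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:three}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $(\ell_3,\ell_{20})$, $(\ell_4,\ell_{14})$, and $(\ell_5,\ell_8)$ we take, respectively,
\[
(p,d,L)=(29,14,7),\qquad(16,5,5),\qquad(5,1,2).
\]
In each case $\delta=d$ and $2L=2^{r-3}d\le p-d$, where $r=3,4,5$ respectively. By Lemma~\ref{lem:red} there is no red $\ell_r$.

It remains to give the chains. Their constant terms can be read from the following table, together with the identity $\binom{1-t}{2}=\binom t2$.
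\[
\begin{array}{r|cccccccccccccc}
t&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
14\binom t2\bmod 29&0&14&13&26&24&7&4&15&11&21&16&25&19&27\\[2pt]
5\binom t2\bmod 16&0&5&15&14&2&11&9&12&4\\[2pt]
\binom t2\bmod 5&0&1&3&1
\end{array}
\]
To the left of each chain we give the values of $a$ for which all its labels lie in $[a,a+N-1]$. Its steps are printed beneath it.

\medskip\noindent\textbf{No blue $\ell_{20}$.} For $0\le s\le\frac12$, every step below is at most $7$.
\[
\begin{array}{rl}
-22\le a\le-9:&4-6s,\ \ 11-8s,\ \ 15-7s,\ \ 21-9s,\ \ 24-4s,\ \ 26-3s,\ \ 33-6s\\
\text{steps}&7-2s,\ \ 4+s,\ \ 6-2s,\ \ 3+5s,\ \ 2+s,\ \ 7-3s\\[6pt]
-9\le a\le1:&4+7s,\ \ 7+6s,\ \ 11+9s,\ \ 15+8s,\ \ 21+10s,\ \ 24+5s,\ \ 29+s,\ \ 33+7s\\
\text{steps}&3-s,\ \ 4+3s,\ \ 4-s,\ \ 6+2s,\ \ 3-5s,\ \ 5-4s,\ \ 4+6s\\[6pt]
-5\le a\le6:&4+7s,\ \ 7+6s,\ \ 11+9s,\ \ 15+8s,\ \ 21+10s,\ \ 25+12s,\ \ 27+14s,\ \ 33+7s\\
\text{steps}&3-s,\ \ 4+3s,\ \ 4-s,\ \ 6+2s,\ \ 4+2s,\ \ 2+2s,\ \ 6-7s
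\end{array}
\]
These chains account for the $29$ values $-22\le a\le6$.

\medskip\noindent\textbf{No blue $\ell_{14}$.} For $0\le s\le\frac17$, every step below is at most $5$.
\[
\begin{array}{rl}
-13\le a\le-7:&0,\ \ 5-s,\ \ 9-6s,\ \ 12-7s,\ \ 16\\
\text{steps}&5-s,\ \ 4-5s,\ \ 3-s,\ \ 4+7s\\[6pt]
-6\le a\le2:&2+5s,\ \ 5+2s,\ \ 9+7s,\ \ 14+4s,\ \ 18+5s\\
\text{steps}&3-3s,\ \ 4+5s,\ \ 5-3s,\ \ 4+s
\end{array}
\]
For $\frac17\le s\le\frac12$, the same is true of the next two chains.
\[
\begin{array}{rl}
-11\le a\le-5:&0,\ \ 5-s,\ \ 5+2s,\ \ 11-5s,\ \ 14-3s,\ \ 16\\
\text{steps}&5-s,\ \ 3s,\ \ 6-7s,\ \ 3+2s,\ \ 2+3s\\[6pt]
-4\le a\le4:&2+5s,\ \ 4+9s,\ \ 9+7s,\ \ 14+4s,\ \ 18+5s\\
\text{steps}&2+4s,\ \ 5-2s,\ \ 5-3s,\ \ 4+s
\end{array}
\]
Each pair accounts for $16$ consecutive values of $a$.

\medskip\noindent\textbf{No blue $\ell_8$.} For $0\le s\le\frac12$, every step below is at most $2$.
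\begin{equation}\label{eq:five}
\begin{array}{rl}
-3\le a\le1:&s,\ \ 1+2s,\ \ 1+4s,\ \ 3+3s,\ \ 5+s\\
\text{steps}&1+s,\ \ 2s,\ \ 2-s,\ \ 2-2s
\end{array}
\end{equation}
This accounts for $5$ consecutive values of $a$, and the proof of Theorem~\ref{thm:main} is complete. \qed

\subsection{Proof of Theorem~\ref{thm:three}}

The following colorings are variants of those in \cite{CMY}.

\medskip\noindent\textbf{The case $(\ell_3,\ell_5,\ell_5)$.} Take $d=2$. Color $x$ according to whether $f(x)$ lies in $[0,1)\pmod4$, in $[1,4)\pmod8$, or in $[5,8)\pmod8$. Lemma~\ref{lem:red} applies to all three classes, with $r=3,5,5$.

\medskip\noindent\textbf{The case $(\ell_3,\ell_3,\ell_8)$.} Take $d=6$. Color $x$ red if $f(x)\in[0,2)\pmod{10}$, green if $f(x)\in[5,7)\pmod{10}$, and blue otherwise. Lemma~\ref{lem:red}, with $p=10$ and $\delta=4$, excludes red and green copies of $\ell_3$. At blue points, $f$ avoids $[0,2)\pmod5$. Since $d\equiv1\pmod5$, the chain \eqref{eq:five} excludes a blue $\ell_8$.

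\medskip\noindent\textbf{The case $(\ell_3,\ell_4,\ell_7)$.} In the last coloring, enlarge the green interval to $[5,8)$. By Lemma~\ref{lem:red} there is no green $\ell_4$. Suppose that there is a blue $\ell_7$, and label it by Lemma~\ref{lem:normal} with $p=5$ and $-3\le a\le1$. The chain \eqref{eq:five} still applies if $a\ge-2$, so $a=-3$.

Let $z_t\in[2,5)$ be the residue of $f(x_t)$ modulo $5$. Since $|z_t-z_{t'}|<3$, a difference $z_t-z_{t'}$ that is congruent modulo $5$ to a number in $[-2,2]$ equals that number. Hence \eqref{eq:quad} gives
\[
z_3=z_0-2+3s,\qquad z_{-3}=z_0+1-3s,\qquad z_{-1}=z_0+1-s,\qquad z_{-2}=z_{-1}+2-s.
\]
From $z_{-2}<5$ we get $z_0<2+2s$, so $z_3$ and $z_{-3}$ both lie in $[2,3)$. As $[7,8)$ is green, it follows that $f(x_{\pm3})\equiv z_{\pm3}\pmod{10}$, and thus $f(x_{-3})-f(x_3)\equiv3-6s\pmod{10}$. But \eqref{eq:quad} and $b\equiv s\pmod 5$ give $f(x_{-3})-f(x_3)=18-6b\equiv8-6s\pmod{10}$, a contradiction. \qed

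\section{Proof of Theorem~\ref{thm:alpha}}

As in \cite{FT,CMY,LY}, we first choose a scale that suits both spacings. We claim that there are $d>0$, $q\in\{1,2,3\}$, and $\beta\in[\frac1{288},\frac1{144}]$ such that
\begin{equation}\label{eq:scale}
d\in\big[\tfrac14,\tfrac34\big]\pmod1\qquad\text{and}\qquad dq^2\alpha^2\equiv\beta\pmod1.
\end{equation}

Suppose first that $\rho=(q\alpha)^{-2}$ is not an integer for some $q\in\{2,3\}$. Put $\beta=\frac1{144}$ and $d=\rho(\beta+k)$. As $k$ runs through $0,1,2,\dots$, the point $d$ moves around $\R/\Z$ by a fixed nonzero step of length at most $\frac12$, so it enters $[\frac14,\frac34]$.

Otherwise $\alpha^{-2}$ is a positive multiple of $36$. Put $q=1$ and $d=\beta\alpha^{-2}$. As $\beta$ varies, $d$ fills an interval $[v,2v]$ with $v\ge\frac18$. This interval meets $[\frac14,\frac12]$ if $v\le\frac12$, and has length greater than $\frac12$ otherwise. This proves the claim.

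Now color $x$ red if $f(x)\in[0,\frac18)\pmod1$, and blue otherwise. By Lemma~\ref{lem:red} there is no red $\ell_3$. Every copy of $\alpha\ell_{970}$ contains a progression $x_0,\dots,x_{323}$ with spacing $q\alpha$. By \eqref{eq:scale}, the differences $D_t=f(x_{t+1})-f(x_t)$ satisfy $D_{t+1}\equiv D_t+\beta\pmod1$. Since $288\beta\ge1$, there is a $t$ with $0\le t\le287$ and $D_t\in[0,\beta)\pmod1$.

Let $m=\lfloor1/(8\beta)\rfloor$, so that $18\le m\le36$ and $t+m\le323$. For $0\le j<m$, the difference $D_{t+j}$ is congruent to a number $e_j\in[j\beta,(j+1)\beta)$. Each $e_j$ is at most $\frac18$, and
\[
e_0+\dots+e_{m-1}\ge m\beta\cdot\frac{m-1}{2}\ge\Big(\frac18-\frac1{144}\Big)\frac{17}{2}=\frac{289}{288}>1.
\]
Lemma~\ref{lem:walk}, applied to $w_i=f(x_t)+e_0+\dots+e_{i-1}$ for $0\le i\le m$, shows that one of $x_t,\dots,x_{t+m}$ is red. \qed

\end{document}
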